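\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hs}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}

\title{Cyclicity of composition operators on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

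\begin{document}

\begin{abstract}
We characterize the cyclic composition operators on the Hardy and weighted Bergman spaces of the unit ball of $\C^d$ for two classes of symbols: all maps with H\"older continuous derivative which have an attracting fixed point, and all linear fractional maps. In the first class, the operator is cyclic exactly when its range is dense, some iterate of the symbol has relatively compact image, and the symbol has no meromorphic first integral. We list the corresponding normal forms and describe the cyclic vectors. We also study nonlinear symbols whose iterates converge to a boundary point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\C^d$, $d\geq1$, and let $\Sp$ be its boundary. Throughout the paper, $X$ is a Hardy space $H^p(\B)$ or a weighted Bergman space $A^p_\gamma(\B)$, with $1\leq p<\infty$ and $\gamma>-1$. Thus $X$ is the closure of the polynomials in $L^p$ of the normalized surface measure on $\Sp$, or of the probability measure on $\B$ proportional to $(1-|z|^2)^\gamma dV$. A holomorphic map $\varphi:\B\to\B$ induces the composition operator $C_\varphi f=f\circ\varphi$.

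An operator $T$ is \emph{cyclic} if some orbit $\{T^nf:n\geq0\}$ has dense linear span, and \emph{supercyclic} if the scalar multiples of some orbit are dense. We ask which operators $C_\varphi$ are cyclic. In one variable the basic reference is the memoir of Bourdon and Shapiro (see \cite{GM} for other spaces on the disc).

\begin{known}[\cite{BS}]\label{thmA}
Let $\varphi$ be a nonconstant linear fractional self-map of $\D$. Then $C_\varphi$ is cyclic on $H^2(\D)$, unless $\varphi$ is an automorphism of finite order or has both an interior and a boundary fixed point.
\end{known}

Bourdon and Shapiro then reach more general symbols by conjugating them to linear fractional maps. In several variables such a conjugation need not exist, because of resonances, and even the linear case is delicate. It was settled on the Fock space by Bayart and Tapia-Garc\'ia. Call $\lambda_1,\dots,\lambda_k\in\C\setminus\{0\}$ \emph{independent} if $\lambda^\alpha\neq1$ for all $\alpha\in\Z^k\setminus\{0\}$. Call a matrix \emph{admissible} if it is invertible, all its Jordan blocks have size $1$ except possibly one of size $2$, and its eigenvalues, listed once for each block, are independent.

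\begin{known}[\cite{BT}]\label{thmB}
A bounded composition operator $C_{Az+b}$ on the Fock space of $\C^d$ is cyclic if and only if $A$ is admissible.
\end{known}

On the Fock space every symbol is affine. On the ball, the dynamics of composition operators has been studied mostly for linear fractional maps without interior fixed point, with emphasis on hypercyclicity \cite{Ba1,Ba2,BC,JO}. Recently Ishikawa \cite{Is} obtained obstructions to cyclicity from periodic points. Bayart, Wang and Yao \cite{BWY} showed that admissibility governs the minimal commutant property for a class of linearizable symbols. We know of no characterization of cyclicity on the ball for $d\geq2$, even for linear fractional maps.

Our main result assumes no linearization. A fixed point $a$ is \emph{attracting} if the eigenvalues of $\varphi'(a)$ lie in $\D$. A \emph{first integral} of $\varphi$ is a nonconstant meromorphic function $m$ on its domain such that $m\circ\varphi=m$.

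\begin{theorem}\label{main}
Let $\varphi:\B\to\B$ be holomorphic, with an attracting fixed point $a\in\B$. Assume that $\varphi'$ is H\"older continuous on $\B$ and that $C_\varphi$ is bounded on $X$. Then $C_\varphi$ is cyclic if and only if
\begin{itemize}
\item $C_\varphi$ has dense range;
\item some iterate of $\varphi$ maps $\B$ into a compact subset of $\B$;
\item $\varphi$ has no first integral.
\end{itemize}
When the first two conditions hold, the third one holds if and only if $\varphi$ is holomorphically conjugate, near $a$, to one of the following maps:
\begin{enumerate}[\rm(I)]
\item $(\lambda_1z_1,\dots,\lambda_dz_d)$, where $\lambda_1,\dots,\lambda_d$ are independent;
\item $(\lambda_1z_1,\dots,\lambda_{d-1}z_{d-1},\lambda^\beta z_d+z^\beta)$, where $\lambda_1,\dots,\lambda_{d-1}$ are independent and $\beta\in\N^{d-1}\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The exceptional Jordan block of Theorem~\ref{thmB} is the case $|\beta|=1$ of (II). The first condition says that the polynomials in $\varphi$ are dense in $X$. By the Oka--Weil theorem, it holds if $\varphi$ is holomorphic and injective near $\overline\B$ and $\varphi(\overline\B)$ is polynomially convex.

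Smoothness serves only to prove that the second condition is necessary, and there it cannot be dropped (Remark~\ref{lens}). The rest of the argument works on any domain (Theorem~\ref{general}) and gives a short proof of Theorem~\ref{thmB}. We also extend Theorem~\ref{thmA} to all dimensions.

\begin{theorem}\label{lfm}
Let $\varphi$ be a linear fractional self-map of $\B$. Then $C_\varphi$ is cyclic on $X$ if and only if one of the following holds:
\begin{itemize}
\item $\varphi$ is injective and has no fixed point in $\B$;
\item $\varphi$ has a fixed point $a\in\B$ and none on $\Sp$, and $\varphi'(a)$ is admissible.
\end{itemize}
\end{theorem}

The papers \cite{Ba1,Ba2,BC,JO} already give the first case on $H^2(\B)$ for those maps which they show to be hypercyclic or supercyclic.

\begin{example}
\begin{itemize}
\item Let $\varphi(z)=(z_1/2,\,z_2/4+cz_1^2)$ with $|c|\leq1/4$. Then $C_\varphi$ is cyclic if and only if $c\neq0$. So cyclicity cannot be read from $\varphi'(0)$.
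\item If $\varphi$ is as in Theorem~\ref{main} and $\varphi'(a)=\operatorname{diag}(1/2,1/4,1/8)$, then $C_\varphi$ is not cyclic, whatever the nonlinear terms are.
\item Let $\varphi(z)=(z_1,2z_2/3)/(2-z_1)$. Then $C_\varphi$ has dense range and $\varphi'(0)$ is admissible, but $C_\varphi$ is not cyclic.
\end{itemize}
\end{example}

Section~\ref{s2} presents two model cases and the lemmas we need. The sufficiency part of Theorem~\ref{main} is proved in Section~\ref{s3} and the necessity part in Section~\ref{s4}. Section~\ref{s5} describes the cyclic vectors, and Section~\ref{s6} contains the proof of Theorem~\ref{lfm}. In Section~\ref{s7} we show that dense range is equivalent to supercyclicity for a class of nonlinear hyperbolic symbols, whereas it does not imply cyclicity for rational parabolic ones. We obtain no characterization for general parabolic symbols, nor for general symbols with a non-attracting interior fixed point.

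\medskip
\noindent\textbf{Notation.} We write $\N=\{0,1,\dots\}$, and $(e_j)$ is the canonical basis. The iterates of $\varphi$ are $\varphi^n$ and its components are $\varphi_j$. For a domain $\Omega\subset\C^d$, $\HH(\Omega)$ is the Fr\'echet space of holomorphic functions on $\Omega$. A linear fractional map has the form $(Az+b)/(1+\langle z,c\rangle)$ with $|c|<1$. When it maps $\B$ into itself, it induces a bounded operator on $X$ \cite{CM2}.

\section{Preliminaries}\label{s2}

\subsection{Two particular cases}

The following examples are not used later, but they show the two mechanisms behind Theorem~\ref{main}.

Take first $\varphi(z)=(z_1/2,z_2/4+cz_1^2)$. On $\spn(z_1^{n-2k}z_2^k:0\leq2k\leq n)$ we have
\[C_\varphi f=2^{-n}f(z_1,z_2+4cz_1^2).\]
If $c=0$, then $z_1^2$ and $z_2$ are eigenvectors with the same eigenvalue, and their quotient is a first integral. If $c\neq0$, each of these spaces is a single Jordan block, and different blocks have different eigenvalues. Baire's theorem then gives a cyclic vector.

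Take next $\varphi(z)=z/(2-z)$ on $\D$, which is conjugate to $z/2$ near the origin. For $t>0$, the points $x_j=t/(t+2^j)$, $j\in\Z$, form an orbit, and $1-x_{-j}\asymp2^{-j}$ as $j\to+\infty$. If $\mu>0$ is small and $f$ vanishes to high order at $0$, then $\sum_j\mu^{-j}f(x_j)$ converges, and it is multiplied by $\mu$ when $f$ is replaced by $f\circ\varphi$. Varying $t$ gives infinitely many such functionals, and this rules out cyclicity. In general there is no formula for $x_j$, and we do not assume that there is a periodic point on $\Sp$. We shall find the orbits by shadowing.

\subsection{Useful lemmas}

We use three standard properties of $X$ (see \cite{Zhu}).
\begin{enumerate}[(X1)]
\item The polynomials are dense, and $\|hf\|\leq\|h\|_\infty\|f\|$ for $h\in H^\infty(\B)$ and $f\in X$.
\item There are $C,s_0>0$ such that $|f(z)|\leq C(1-|z|)^{-s_0}\|f\|$.
\item Suppose that $h_n$ and $h$ are uniformly bounded holomorphic functions, continuous on $\overline\B$ minus a finite set, and that $h_n\to h$ pointwise there. Then $h_n\to h$ in $X$.
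\end{enumerate}
By (X3), $((1+\langle z,\tau\rangle)/2)^n\to0$ in $X$ for $\tau\in\Sp$. Hence the evaluation of polynomials at a point outside $\B$ is unbounded on $X$.

The first lemma is a standard Baire category argument.

\begin{lemma}\label{baire}
Let $T$ be a continuous operator on a separable Fr\'echet space $Y$. Each of the following assumptions implies that $T$ is cyclic.
\begin{enumerate}[\rm(a)]
\item There is an increasing sequence of finite-dimensional invariant subspaces, with dense union, on each of which $T$ is cyclic.
\item There is a family of continuous curves $s\mapsto x(s)$, defined on open intervals, whose values span a dense subspace, and such that $x(s)$ is a generalized eigenvector for the eigenvalue $ce^{\kappa s}$. Here $c$ and $\kappa$ are nonzero and depend on the curve.
\end{enumerate}
On the other hand, if $T$ is cyclic, then $\dim\ker((T^*)^m-\mu)\leq m$ for all $m\geq1$ and $\mu\in\C$.
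\end{lemma}

\begin{proof}
By Baire's theorem, it suffices to find, for all nonempty open sets $U$ and $V$, a polynomial $q$ with $q(T)U\cap V\neq\emptyset$. In case (a), take one of the subspaces which meets $U$ and $V$, and use that the cyclic vectors of a cyclic matrix are dense.

In case (b), take $x\in U$ and $y\in V$ which are finite combinations of values of the curves. After moving slightly the parameters in $y$, no eigenvalue occurs in both $x$ and $y$. Then $x$ and $y$ are annihilated by coprime polynomials in $T$. For each $\varepsilon>0$ the Chinese remainder theorem gives $q$ with $q(T)(x+\varepsilon y)=y$.

Finally, if $f$ is cyclic, an element of $\ker((T^*)^m-\mu)$ is determined by its values at $f,Tf,\dots,T^{m-1}f$.
\end{proof}

For $d=1$ the next lemma is due to Bourdon and Shapiro \cite{BS}.

\begin{lemma}\label{range}
Let $C_\varphi$ be bounded on $X$, and let $R$ be the closure of its range. If $R$ has codimension at most $1$, then $\varphi$ is injective and $R=X$. This applies in particular when $C_\varphi$ is cyclic.
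\end{lemma}

\begin{proof}
Recall that a holomorphic map between open subsets of $\C^d$ is injective near a point if and only if its derivative there is invertible. Suppose that $\varphi$ is not injective. Either $\varphi'$ is singular somewhere, or $\varphi$ is open. In both cases there are infinitely many pairs $x\neq y$ with $\varphi(x)=\varphi(y)$. The functionals $f\mapsto f(x)-f(y)$ vanish on $R$ and span an infinite-dimensional space, which is impossible.

Suppose now that $R=\ker L$ with $L\neq0$. Since $R$ is invariant under multiplication by $\varphi_j$, there is $b\in\C^d$ such that $L(\varphi_jf)=b_jL(f)$ for all $f$ and $j$. Let $\mathcal L$ be the space of the functionals $f\mapsto L(qf)$, where $q$ is a polynomial. Every $L'\in\mathcal L$ satisfies $L'(\varphi_jf)=b_jL'(f)$, so $L'(P\circ\varphi)=P(b)L'(1)$ for all polynomials $P$. If $L'(1)=0$, then $L'$ vanishes on $R$ and is a multiple of $L$. Therefore $\dim\mathcal L\leq2$.

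The adjoints $M_j^*$ of the multiplications by $z_j$ commute and preserve $\mathcal L$. A joint eigenvector is a multiple of the evaluation at some point $x$. This point lies in $\B$ and satisfies $\varphi(x)=b$, so it is unique. Hence the operators $M_j^*-x_j$ are nilpotent on $\mathcal L$, and the product of any two of them is zero. It follows that $L(f)=cf(x)+f'(x)v$ for some $c\in\C$ and $v\in\C^d$. From $L(1)=L(\varphi_j)=0$ we get $c=0$ and $\varphi'(x)v=0$. Thus $L=0$, a contradiction.
\end{proof}

\begin{lemma}\label{ellipsoid}
If $\Phi$ is an invertible projective transformation which is bounded on $\B$, then the polynomials in $\Phi$ are dense in $X$.
\end{lemma}

\begin{proof}
The set $\Phi(\overline\B)$ is a compact ellipsoid \cite{CM2}, and $\Phi^{-1}$ is holomorphic near it. So the coordinate functions are uniform limits on $\B$ of polynomials in $\Phi$.
\end{proof}

\subsection{Normal forms}

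By a \emph{normal form} we mean a polynomial map $G$ with components
\[G_j(z)=\lambda_jz_j+\sum_\beta c_{j,\beta}z^\beta,\qquad\lambda_j\neq0,\]
where the sum runs over finitely many $\beta\neq0$ supported in $\{1,\dots,j-1\}$ and satisfying $\lambda^\beta=\lambda_j$. Such a map has a polynomial inverse. An invertible matrix in lower triangular Jordan form is a normal form. We use the Poincar\'e--Dulac theorem in the following version (see \cite{Ab,Be}; the eigenvalues are ordered by decreasing modulus).

\begin{known}\label{PD}
Let $\varphi$ be a holomorphic germ fixing $a$, such that the eigenvalues of $\varphi'(a)$ lie in $\D\setminus\{0\}$. There are a normal form $G$ and a biholomorphic germ $\sigma_0$ with $\sigma_0(a)=0$ and $\sigma_0\circ\varphi=G\circ\sigma_0$.
\end{known}

We call $G$ \emph{admissible} if a permutation and a rescaling of the variables turn it into (I) or (II). For Jordan matrices this agrees with the earlier definition. Let $E_\mu=\spn(z^\alpha:\lambda^\alpha=\mu)$. The dimension count in the next proof adapts the one used in \cite{BT} for Jordan blocks.

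\begin{proposition}\label{algebra}
Let $G$ be a normal form. Each $E_\mu$ is invariant under $C_G$, and $C_G-\mu$ is locally nilpotent on it. The space $\C[z]$ is an increasing union of finite-dimensional invariant subspaces $\PP_m$, on which $C_G$ is invertible. All the eigenspaces of $C_G$ in $\C[z]$ have dimension one if and only if $G$ is admissible.
\end{proposition}

\begin{proof}
Fix an integer $K>\deg G$, and put $\omega(\alpha)=\sum_jK^j\alpha_j$ and $\PP_m=\spn(z^\alpha:\omega(\alpha)\leq m)$. If $c_{j,\beta}\neq0$, then $\omega(\beta)<\omega(e_j)$. Hence $z^\alpha\circ G-\lambda^\alpha z^\alpha$ is a combination of monomials $z^{\alpha'}$ with $\lambda^{\alpha'}=\lambda^\alpha$ and $\omega(\alpha')<\omega(\alpha)$. This proves the first assertions. It also shows that $(C_G-\mu)^{m+1}=0$ on $E_\mu\cap\PP_m$, so that
\begin{equation}\label{count}
\dim\ker(C_G-\mu)\geq\frac{\dim(E_\mu\cap\PP_m)}{m+1}.
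\end{equation}

Assume that all eigenspaces have dimension one, and let $\Gamma=\{\alpha\in\Z^d:\lambda^\alpha=1\}$. Suppose that $\Gamma$ contains linearly independent vectors $\gamma$ and $\gamma'$. For a large fixed integer $M$, the $(n+1)^2$ multi-indices
\[nM(1,\dots,1)+i\gamma+i'\gamma',\qquad0\leq i,i'\leq n,\]
belong to $\N^d$, give the same value of $\lambda^\alpha$, and satisfy $\omega(\alpha)=O(n)$. For large $n$ this contradicts \eqref{count}. So $\Gamma$ has rank at most one.

If $G$ is diagonal, then $\Gamma=\{0\}$. Indeed, the positive and negative parts of a nonzero element of $\Gamma$ would give two monomials with the same eigenvalue. So $G$ is of type (I).

Otherwise some $c_{j,\beta}$ is nonzero. The vector $\beta-e_j$ lies in $\Gamma$ and its last nonzero entry is $-1$. It therefore generates $\Gamma$, and it is the only element of $\Gamma$ whose last nonzero entry is $-1$. Thus $c_{j,\beta}$ is the only nonzero coefficient, and the numbers $\lambda_i$, $i\neq j$, are independent. Moving $z_j$ to the last place and rescaling it, we obtain (II).

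Conversely, the eigenspaces have dimension one in case (I). In case (II), write $z=(z',z_d)$. For $f\in E_\mu$ we have $f\circ G=\mu f(z',z_d+z^\beta/\lambda^\beta)$. An eigenvector is therefore periodic in $z_d$ whenever $z^\beta\neq0$, so it does not depend on $z_d$. Since $E_\mu$ contains at most one monomial in $z'$, the proof is complete.
\end{proof}

\section{Cyclic composition operators}\label{s3}

We begin with a criterion which involves no estimate. Finite-dimensional pieces are used in a similar way, to obtain necessary conditions, in \cite{BT,BWY,Is}.

\begin{proposition}\label{model}
Let $Y$ be a Fr\'echet space continuously contained in $\HH(\Omega)$, and let $\varphi:\Omega\to\Omega$ fix $a\in\Omega$ and induce a continuous operator on $Y$. Suppose that $\sigma\circ\varphi=G\circ\sigma$, where $G$ is a normal form and $\sigma:\Omega\to\C^d$ is holomorphic, with $\sigma(a)=0$ and $\sigma'(a)$ invertible. If the polynomials in $\sigma$ form a dense subspace of $Y$, then $C_\varphi$ is cyclic if and only if $G$ is admissible.
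\end{proposition}

\begin{proof}
A matrix is cyclic if and only if all its eigenspaces have dimension one. If $G$ is admissible, Lemma~\ref{baire}(a) therefore applies to the spaces $\PP_m\circ\sigma$.

Otherwise, $C_G$ has linearly independent polynomial eigenvectors $P$ and $Q$ with the same eigenvalue. Let $N$ exceed their degrees. The functions vanishing to order at least $N$ at $a$ form a closed invariant subspace $Y_N$ of finite codimension. The functions $P\circ\sigma$ and $Q\circ\sigma$ are linearly independent modulo $Y_N$. So the operator induced on $Y/Y_N$ is not cyclic, and neither is $C_\varphi$.
\end{proof}

A bounded composition operator on the Fock space has an affine symbol with a fixed point (see \cite{BT}). Taking $\sigma$ affine, we recover Theorem~\ref{thmB} for invertible $A$. For nonlinear symbols we must construct $\sigma$ and prove density. With Section~\ref{s7} in mind, we allow the fixed point to lie on the boundary.

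\begin{lemma}\label{sigma}
Let $\varphi:\Omega\to\Omega$ be holomorphic, with $\varphi^n\to a\in\overline\Omega$ locally uniformly. Suppose that $\varphi$ is holomorphic near $a$ and that its germ satisfies the hypothesis of Theorem~\ref{PD}, with conjugacy $\sigma_0$ and normal form $G$. There is a holomorphic map $\sigma:\Omega\to\C^d$ with $\sigma\circ\varphi=G\circ\sigma$, which equals $\sigma_0$ near $a$ if $a\in\Omega$, and which has the following property.

If $\varphi^n\to a$ uniformly on $K\subset\Omega$, then $\sigma$ is bounded on $K$, and there is $n$ such that $f\circ\varphi^n$ is a uniform limit on $K$ of polynomials in $\sigma$, for every polynomial $f$. If $a\in\Omega$, this holds for every $f\in\HH(\Omega)$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $\sigma_0^{-1}$ is defined on $2r\B$, with values in $\Omega$ if $a\in\Omega$. Choose a neighbourhood $W\subset\sigma_0^{-1}(r\B)$ of $a$ on which $\sigma_0\circ\varphi=G\circ\sigma_0$. For all large $n$ we have $\varphi^n(K)\subset W$, and then $G^{-n}\circ\sigma_0\circ\varphi^n$ is bounded and independent of $n$ on $K$. This defines $\sigma$ on $\Omega$.

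Fix such an $n$. The Taylor polynomials $P_k$ of $f\circ\sigma_0^{-1}$ converge uniformly on $r\B$. Hence $P_k\circ G^n\circ\sigma\to f\circ\varphi^n$ uniformly on $K$.
\end{proof}

For $d=2$, the next lemma amounts to Kodaira's description of the primary Hopf surfaces without nonconstant meromorphic functions \cite{Ko}.

\begin{lemma}\label{integral}
In Lemma~\ref{sigma}, suppose that $a\in\Omega$. Then $\varphi$ has no first integral if and only if $G$ is admissible.
\end{lemma}

\begin{proof}
If $G$ is not admissible, take $P$ and $Q$ as in the proof of Proposition~\ref{model}. Then $(P\circ\sigma)/(Q\circ\sigma)$ is a first integral.

Conversely, let $m$ be a first integral, and write $m\circ\sigma_0^{-1}=f/g$ with $f$ and $g$ coprime germs at $0$. By unique factorization, $f\circ G=uf$ and $g\circ G=ug$ for some unit $u$. Put $\mu=u(0)$. Since $G^n\to0$ exponentially near the origin, $v=\prod_{n\geq0}(u\circ G^n/\mu)$ is a holomorphic unit. It satisfies $u\cdot(v\circ G)=\mu v$. So $vf$ and $vg$ are linearly independent solutions of $F\circ G=\mu F$.

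Since $|\lambda_j|<1$, each $E_\nu$ has finite dimension. Split the Taylor series of a solution $F$ along the invariant spaces $E_\nu$. As $C_G-\mu$ is invertible on $E_\nu$ for $\nu\neq\mu$, we find that $F\in E_\mu$. By Proposition~\ref{algebra}, $G$ is not admissible.
\end{proof}

\begin{theorem}\label{general}
Let $\Omega\subset\C^d$ be a domain, and let $\varphi:\Omega\to\Omega$ be holomorphic and fix $a\in\Omega$, with $\varphi'(a)$ invertible. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $Y=\HH(\Omega)$ and $\varphi^n\to a$ locally uniformly;
\item $Y$ is a Banach space with continuous inclusions $H^\infty(\Omega)\subset Y\subset\HH(\Omega)$, and $\varphi^n\to a$ uniformly on $\Omega$.
\end{enumerate}
Suppose that $C_\varphi$ is continuous on $Y$ and has dense range. Then $C_\varphi$ is cyclic if and only if $\varphi$ has no first integral, and if and only if $\varphi$ is conjugate near $a$ to {\rm(I)} or {\rm(II)}.
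\end{theorem}

\begin{proof}
By Cauchy's estimates $\varphi'(a)^n\to0$, so Lemma~\ref{sigma} applies. Every power of $C_\varphi$ has dense range. In case (ii), take $K=\Omega$ in that lemma. The polynomials in $\sigma$ belong to $Y$, and their closure contains the range of some $C_\varphi^n$. So they are dense. In case (i), the same argument shows that every $f\in Y$ is a uniform limit of polynomials in $\sigma$ on each compact set. We conclude by Proposition~\ref{model} and Lemma~\ref{integral}, noting that (I) and (II) are themselves normal forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: sufficiency]
Assume the first two conditions. By Lemma~\ref{range}, $\varphi$ is injective, so $\varphi'(a)$ is invertible. The iterates converge to $a$ near $a$, hence locally uniformly on $\B$ by Vitali's theorem. By the second condition they converge uniformly. Theorem~\ref{general} now shows that cyclicity, the absence of first integrals, and conjugacy to (I) or (II) are equivalent.
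\end{proof}

\section{Non-cyclic composition operators}\label{s4}

Our task is now to show that a smooth symbol cannot be cyclic if all its iterates touch the sphere. In the next two propositions we assume that
\begin{equation}\tag{H}\label{H}
\varphi(0)=0,\quad\kappa:=\|\varphi'(0)\|<1,\quad\varphi'\text{ is H\"older continuous},\quad\sup_\B|\varphi^n|=1\ \text{ for all }n.
\end{equation}
Then $\varphi$ and $\varphi'$ extend continuously to $\overline\B$. Let $\varepsilon\in(0,1/2]$ be a H\"older exponent of $\varphi'$, and put $M=\sup_\B\|\varphi'\|$ and $\theta=2/(1+\kappa)>1$. The Schwarz--Pick lemma, applied to $t\mapsto\langle\varphi(tu),v\rangle/t$ for $u,v\in\Sp$, gives
\begin{equation}\label{schwarz}
|\varphi(z)|\leq\chi(|z|),\qquad\chi(r):=r\,\frac{r+\kappa}{1+\kappa r}=1-\frac{1-r^2}{1+\kappa r}.
\end{equation}
The function $\chi(r)/r$ is increasing and smaller than $1$ on $(0,1)$.

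Backward orbits converging to a repelling boundary fixed point were constructed in \cite{PC,Os}. Here we start from finite orbits on the sphere instead.

\begin{proposition}\label{orbits}
Assume \eqref{H}. For every $r<1$ close enough to $1$, there is a sequence $(x_j)_{j\in\Z}$ in $\B$ such that $\varphi(x_j)=x_{j+1}$, $|x_0|=r$ and
\begin{equation}\label{rate}
\frac{1-r}{9}\,M^{-j}\leq1-|x_{-j}|\leq9(1-r)\,\theta^{-j}\qquad(j\geq0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be the pseudohyperbolic distance of $\B$. It is a metric, and holomorphic self-maps do not increase it \cite{DW,Ru}. We need two consequences of its explicit formula. First, if $\rho(x,y)\leq1/2$, then $(1-|x|)/(1-|y|)\in[1/3,3]$. Second, let $x=(1-t)\eta$ with $\eta\in\Sp$ and $0<t<1$, let $x+h\in\B$, and let $P$ be the orthogonal projection onto $\C\eta$. Then
\begin{equation}\label{pseudo}
\rho(x,x+h)=\frac{\big|Ph+\sqrt{1-|x|^2}\,(h-Ph)\big|}{|1-\langle x+h,x\rangle|}\leq\frac{|\langle h,\eta\rangle|+\sqrt{2t}\,|h|}{t}.
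\end{equation}

\smallskip
\noindent\textbf{One step.} Let $\zeta\in\Sp$ be such that $\eta=\varphi(\zeta)\in\Sp$, and put $D(\zeta)=\langle\varphi'(\zeta)\zeta,\eta\rangle$. This is the derivative at $1$ of $g(t)=\langle\varphi(t\zeta),\eta\rangle$. Since $\re g$ attains its maximum over the unit circle at $1$, the number $D(\zeta)$ is real. By \eqref{schwarz}, $\theta\leq D(\zeta)\leq M$. Taylor's formula gives
\[\varphi((1-t)\zeta)=(1-D(\zeta)t)\eta+h,\qquad|h|\leq Ct,\quad|\langle h,\eta\rangle|\leq Ct^{1+\varepsilon}.\]
By \eqref{pseudo}, there is $C_0$, independent of $\zeta$, such that
\begin{equation}\label{step}
\rho\big(\varphi((1-t)\zeta),\,(1-D(\zeta)t)\eta\big)\leq C_0t^\varepsilon\qquad\text{for }0<t<1/D(\zeta).
\end{equation}

\smallskip
\noindent\textbf{Shadowing.} Choose $t_*\in(0,1)$ with $C_0t_*^\varepsilon/(\theta^\varepsilon-1)\leq1/2$, and fix $n\geq1$. Since $\sup|\varphi^n|=1$ and $\varphi(\B)\subset\B$, there are $\zeta_{-n},\dots,\zeta_0\in\Sp$ with $\varphi(\zeta_j)=\zeta_{j+1}$. Given $t_0\in(0,t_*]$, put $t_j=t_{j+1}/D(\zeta_j)$ for $-n\leq j<0$, so that $M^{-j}t_0\leq t_{-j}\leq\theta^{-j}t_0$ for $0\leq j\leq n$. Let
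\[y_j=(1-t_j)\zeta_j,\qquad x_j=\varphi^{n+j}(y_{-n})\qquad(-n\leq j\leq0).\]
By \eqref{step}, $\rho(x_{j+1},y_{j+1})\leq\rho(x_j,y_j)+C_0t_j^\varepsilon$. Summing, we get $\rho(x_j,y_j)\leq1/2$, and hence
\[t_j/3\leq1-|x_j|\leq3t_j\qquad(-n\leq j\leq0).\]

The point $x_0$ depends continuously on $t_0$. So for each $r\in(1-t_*/3,1)$ we can choose $t_0$ with $|x_0|=r$. Then $(1-r)/3\leq t_0\leq3(1-r)$, and \eqref{rate} holds for $0\leq j\leq n$. These bounds do not depend on $n$. A diagonal extraction as $n\to\infty$ gives $(x_j)_{j\leq0}$, and we put $x_j=\varphi^j(x_0)$ for $j>0$.
\end{proof}

Summing point evaluations along an orbit is a classical device in the spectral theory of composition operators; see \cite{Ka} and \cite[Chapter 7]{CM}.

\begin{proposition}\label{multiple}
Assume \eqref{H}, and suppose that $C_\varphi$ is bounded on $X$. Then $C_\varphi^*$ has an eigenspace of infinite dimension.
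\end{proposition}

\begin{proof}
Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\varphi'(0)$. Fix $\mu\in(0,M^{-s_0})$ which is not of the form $\lambda^\alpha$, $\alpha\in\N^d$, and let $k\geq1$. Choose radii $r_1<\dots<r_k$ to which Proposition~\ref{orbits} applies, so close to each other that $\chi(r_k)<r_1$. Let $(x^i_j)_{j\in\Z}$ be the corresponding orbits, and put $\vartheta=\chi(r_k)/r_k<1$. By \eqref{schwarz},
\begin{equation}\label{shell}
|x^i_{-j}|>r_k,\qquad|x^i_j|<r_1,\qquad|x^i_j|\leq\vartheta^j\qquad(j\geq1).
\end{equation}
Choose $N$ with $\vartheta^N<\mu$, and let $X_N$ be the subspace of functions vanishing to order at least $N$ at $0$. For $f\in X_N$ and $j\geq0$, (X2), \eqref{rate} and the Schwarz lemma give
\[|f(x^i_{-j})|\leq C\|f\|M^{js_0},\qquad|f(x^i_j)|\leq C\|f\|\vartheta^{jN}.\]
Therefore
\[L_i(f)=\sum_{j\in\Z}\mu^{-j}f(x^i_j)\]
is a bounded functional on $X_N$, and $L_i(f\circ\varphi)=\mu L_i(f)$.

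We claim that $L_1,\dots,L_k$ are linearly independent. Let $Z_i$ be the set of the points of the $k$ orbits with modulus greater than $r_i$. By \eqref{rate}, $\sum_{y\in Z_i}(1-|y|)<\infty$. So the product
\[B_i(z)=\prod_{y\in Z_i}\frac{|y|-\langle z,y/|y|\rangle}{1-\langle z,y\rangle}\]
defines a holomorphic function bounded by $1$. It vanishes on $Z_i$ and has no zero of modulus at most $r_i$. For $n\geq N$, let $f_{i,n}=B_i\cdot(\langle z,x_0^i\rangle/r_i^2)^n\in X_N$. By \eqref{shell}, every point of the $k$ orbits other than $x_0^i$ either lies in $Z_i$ or has modulus smaller than $r_i$. Dominated convergence gives
\[L_l(f_{i,n})\xrightarrow[n\to\infty]{}\delta_{il}B_i(x_0^i),\]
which proves the claim.

Let $q$ be the characteristic polynomial of the operator induced by $C_\varphi$ on $X/X_N$. Its roots have the form $\lambda^\alpha$, so $q(\mu)\neq0$. Moreover $q(C_\varphi)X\subset X_N$. The functionals $L_i\circ q(C_\varphi)$ are thus defined on $X$ and belong to $\ker(C_\varphi^*-\mu)$. They are linearly independent, since they restrict to $q(\mu)L_i$ on $X_N$. As $k$ is arbitrary, the proof is complete.
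\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: necessity]
Let $C_\varphi$ be cyclic. Its range is dense by Lemma~\ref{range}. After conjugation by an automorphism of $\B$, we may assume that $a=0$. Choose $m$ with $\|\varphi'(0)^m\|<1$. If the second condition failed, $\varphi^m$ would satisfy \eqref{H}, and Proposition~\ref{multiple} would contradict the last assertion of Lemma~\ref{baire}. So the first two conditions hold. We saw in Section~\ref{s3} that the third one is then equivalent to cyclicity.
\end{proof}

\begin{remark}\label{lens}
H\"older continuity of $\varphi$ itself is not enough. Let $d=1$, $\sigma=\log\frac{1+z}{1-z}$ and $\varphi=\sigma^{-1}(\sigma/2)$. This lens map fixes $\pm1$. A functional on $H^2(\D)$ which annihilates the powers of $\sigma$ annihilates $e^{is\sigma}$ for small $s$, hence for all real $s$ by analyticity. These exponentials span a dense subspace (see Case 1 in Section~\ref{s6}). So $C_\varphi$ is cyclic by Proposition~\ref{model}.
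\end{remark}

\section{Cyclic vectors}\label{s5}

For compact operators on the Fock space, the cyclic vectors were described in \cite{BT}. The description has the following nonlinear counterpart, which covers all the cyclic operators of Theorem~\ref{main}.

\begin{theorem}
In case {\rm(ii)} of Theorem~\ref{general}, suppose that $C_\varphi$ is cyclic, and choose $\sigma$ so that $G$ is {\rm(I)} or {\rm(II)}. Expand $f\in Y$ near $a$ as $f=\sum_\alpha f_\alpha\sigma^\alpha$.
\begin{enumerate}
\item In case {\rm(I)}, $f$ is cyclic if and only if $f_\alpha\neq0$ for all $\alpha$.
\item In case {\rm(II)}, $f$ is cyclic if and only if $f_\alpha\neq0$ whenever $z^\beta$ does not divide $z^\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Montel's theorem, some power of $C_\varphi$ is compact. So the spectrum is countable and its nonzero points are isolated. By Runge's theorem, the Riesz projection $\Pi_\mu$ at a nonzero eigenvalue $\mu$ is a norm limit of polynomials in $C_\varphi$. We have
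\[\Pi_\mu f=\sum_{\lambda^\alpha=\mu}f_\alpha\sigma^\alpha,\]
because both sides are continuous in $f$ and agree on the polynomials in $\sigma$. Since these polynomials are dense, $f$ is cyclic if and only if each $\Pi_\mu f$ is cyclic in $E_\mu\circ\sigma$. This proves (1).

In case (II), a nonzero space $E_\mu$ has the basis $z^{\alpha+k(\beta-e_d)}$, $0\leq k\leq\alpha_d$, where $z^\alpha$ is its only monomial not divisible by $z^\beta$. By Proposition~\ref{algebra}, $C_G$ is a single Jordan block on $E_\mu$. The range of $C_G-\mu$ is the hyperplane spanned by the basis vectors with $k\geq1$, and the cyclic vectors are those outside this hyperplane.
\end{proof}

\section{Linear fractional symbols}\label{s6}

We now prove Theorem~\ref{lfm}. By Lemma~\ref{range} we may assume that $\varphi$ is injective. Then $C_\varphi$ has dense range, by Lemma~\ref{ellipsoid}.

\subsection{Symbols with an interior fixed point}

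After conjugation, $\varphi(z)=Az/(1+\langle z,c\rangle)$ with $A$ invertible, $\|A\|\leq1$ and $|c|<1$.

Suppose first that $A$ has a unit eigenvector $e$ with unimodular eigenvalue. Then $e$ is also an eigenvector of $A^*$, so
\[|\langle z,e\rangle|=|\langle Az,e\rangle|\leq|1+\langle z,c\rangle|\qquad(z\in\overline\B).\]
Testing on the unimodular multiples of $e$ gives $\langle e,c\rangle=0$. Testing on $\sqrt{1-t^2|c|^2}\,e-tc$ for small $t>0$ then gives $c=0$. So $\varphi$ is linear, and by Proposition~\ref{model}, $C_\varphi$ is cyclic if and only if $A$ is admissible. In that case $1$ is not an eigenvalue, so there is no fixed point on $\Sp$.

Suppose next that $0$ is attracting. Put $b=(I-A^*)^{-1}c$ and $\sigma(z)=z/(1+\langle z,b\rangle)$. Then
\[1+\langle\varphi(z),b\rangle=\frac{1+\langle z,b\rangle}{1+\langle z,c\rangle},\qquad\sigma\circ\varphi=A\sigma.\]
By Lemma~\ref{integral}, $\varphi$ has no first integral if and only if $A$ is admissible. The set $\{z\in\overline\B:\langle z,b\rangle=-1\}$ is closed, invariant, and does not contain $0$. It cannot meet $\B$, where all orbits tend to $0$. Hence $|b|\leq1$. If $|b|=1$, this set is $\{-b\}$, so $-b$ is a fixed point on $\Sp$, and the second condition of Theorem~\ref{main} fails. If $|b|<1$, then $\sigma$ is bounded, so $\varphi^n=\sigma^{-1}(A^n\sigma)\to0$ uniformly and there is no fixed point on $\Sp$. Theorem~\ref{main} gives the result.

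\subsection{Symbols without interior fixed point}

We identify $\B$ with
\[\Hs=\{(z,w)\in\C\times\C^{d-1}:\re z>|w|^2\}\]
through the Cayley map $(z,w)\mapsto(z-1,2w)/(z+1)$. Placing the Denjoy--Wolff point at infinity, we may assume by \cite{BCD} that
\[\varphi(z,w)=(\Lambda z+\langle w,a\rangle+b,\ Aw+c),\qquad\Lambda\geq1,\quad\|A\|^2\leq\Lambda.\]
Here $A$ is invertible. We shall apply Lemma~\ref{baire}(b). All the curves below are continuous in $X$ by (X3), and all the integrals are Bochner integrals in $X$. We use Lemma~\ref{ellipsoid} in the following form.

\smallskip
\noindent\textbf{Fact.} Let $(h,v)$ be affine coordinates on $\C\times\C^{d-1}$ such that $\re h\geq1+|v|^2/2$ on $\Hs$. Then the functions $v^\alpha h^{-m}$, $m\geq|\alpha|$, span a dense subspace of $X$.

\smallskip
Indeed, they span the polynomials in the bounded projective map $(1/h,v/h)$.

\medskip
\noindent\textbf{Case 1: $\Lambda>1$.} As $\Lambda$ is neither $1$ nor an eigenvalue of $A^*$, there is an affine function $\ell=z+\langle w,a'\rangle+b'$ with $\ell\circ\varphi=\Lambda\ell$. With $v=w+a'/2$ we have
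\[\Hs=\{\re\ell>|v|^2+\delta\},\qquad\varphi(\ell,v)=(\Lambda\ell,\ Av+c'),\]
for some $\delta\in\R$ and $c'\in\C^{d-1}$. Since $\varphi$ maps $\overline\Hs$ into itself, $\delta\geq0$, and $c'=0$ if $\delta=0$.

Let $V_k$ be the space of the polynomials in $v$ of degree at most $k$ if $\delta>0$, and of the homogeneous polynomials of degree $k$ if $\delta=0$. The operator $C_\varphi$ is invertible on $V_k$, and each $P\in V_k$ satisfies $|P(v)|\leq C_P|\ell|^{k/2}$ on $\Hs$. Let $P\in V_k$ be a generalized eigenvector, with eigenvalue $\nu$. For $s\in\R$, the function $\ell^{-k/2+is}P(v)$ is bounded by $C_Pe^{\pi|s|/2}$. It is a generalized eigenvector for the eigenvalue $\nu\Lambda^{-k/2+is}$.

Let $H$ be the closed span of all these curves. It contains the constants. For $0<r<m$, the Mellin--Barnes formula reads
\[\frac{\ell^r}{(1+\ell)^m}=\frac1{2\pi\Gamma(m)}\int_\R\Gamma(r+is)\,\Gamma(m-r-is)\,\ell^{-is}\,ds,\]
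and the product of Gamma functions is $O((1+|s|)^me^{-\pi|s|})$. Hence $v^\alpha\ell^{r-|\alpha|/2}(1+\ell)^{-m}\in H$. Take $r=|\alpha|/2$ if $\alpha\neq0$, and let $r\to0$ if $\alpha=0$. We find that $v^\alpha(1+\ell)^{-m}\in H$ for all $m\geq|\alpha|$. By the Fact, $H=X$.

\medskip
\noindent\textbf{Case 2: $\Lambda=1$.} Since $A$ is a contraction, $\ker(I-A)$ reduces it. Write $w=(u,v)$ accordingly, so that $A=I\oplus B$ with $I-B$ invertible. We translate $v$ so that the last component of $\varphi$ becomes $Bv$. We then replace $z$ by $h=z+\langle v,e\rangle+C$. Because $I-B^*$ is invertible, $e$ can be chosen so that $h\circ\varphi-h$ does not depend on $v$. For $C$ large we have $\re h\geq1+|u|^2+|v|^2/2$ on $\Hs$. With new constants,
\[\varphi(h,u,v)=(h+\langle u,a_1\rangle+b,\ u+c,\ Bv).\]
The slice $v=0$ of $\overline\Hs$ is mapped into itself. So $\re(\langle u,a_1\rangle+b)\geq|u+c|^2-|u|^2$ for all $u$, which forces $a_1=2c$.

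If $c=0$, then $b\neq0$, because $\varphi$ has no fixed point. We take the curves $t\mapsto e^{-th}P(u,v)$, $t>0$, where $P$ is a polynomial which is a generalized eigenvector of $C_\varphi$. These functions are bounded. If $\nu\neq0$ is the eigenvalue of $P$, their eigenvalue is $\nu e^{-tb}$.

If $c\neq0$, we rotate $u=(u_1,u')$ so that $c=(c_1,0)$ with $c_1>0$. The function $\ell=h-u_1^2$ satisfies
\[\ell\circ\varphi=\ell+b-c_1^2,\qquad\re\ell\geq2(\im u_1)^2+|u'|^2+|v|^2/2\quad\text{on }\Hs.\]
For each $t>0$ and each polynomial generalized eigenvector $P(u',v)$, with eigenvalue $\nu\neq0$, we take the curve
\[s\in\R\mapsto e^{-t\ell+isu_1}P(u',v).\]
This function is bounded by $C_{P,t}\,e^{s^2/(8t)}$, and its eigenvalue is $\nu e^{-t(b-c_1^2)+isc_1}$. For each $k$ there is a polynomial $q$ such that
\[u_1^ke^{-tu_1^2}=\int_\R q(s)\,e^{-s^2/(4t)}e^{isu_1}\,ds\qquad(u_1\in\C).\]
Multiplying by $e^{-t\ell}P(u',v)$, we see that $e^{-th}u_1^kP(u',v)$ lies in the closed span of the curves.

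In both cases, the closed span $H$ of the curves contains $e^{-th}(u,v)^\alpha$ for all $t>0$ and all $\alpha$. This function is bounded by $C_\alpha t^{-|\alpha|/2}e^{-t}$. So for $m\geq\max(1,|\alpha|)$,
\[h^{-m}(u,v)^\alpha=\frac1{(m-1)!}\int_0^\infty t^{m-1}e^{-th}(u,v)^\alpha\,dt\in H.\]
Also $1=\lim_{t\to0}e^{-th}\in H$. The Fact gives $H=X$, and Theorem~\ref{lfm} is proved.\qed

\section{Further dynamical properties}\label{s7}

We end with nonlinear symbols whose iterates converge uniformly to a boundary point. Bayart and Charpentier \cite{BC} transferred dynamical properties from linear fractional maps to certain other hyperbolic symbols. The next result needs no linear fractional model and allows all resonances.

\begin{theorem}\label{hyperbolic}
Let $C_\varphi$ be bounded on $X$, and suppose that $\varphi^n\to\tau\in\Sp$ uniformly on $\B$. Assume that $\varphi$ is holomorphic near $\tau$ and that the eigenvalues of $\varphi'(\tau)$ lie in $\D\setminus\{0\}$. Then $C_\varphi$ is cyclic if and only if it is supercyclic, and if and only if it has dense range.
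\end{theorem}

\begin{proof}
By Lemma~\ref{range}, we need only show that dense range implies supercyclicity. Let $U$ and $V$ be nonempty open sets. By Baire's theorem, it suffices to find $n$ and $c\in\C$ such that $cC_\varphi^n(U)$ meets $V$.

Lemma~\ref{sigma} with $K=\B$ shows that the polynomials in $\sigma$ are bounded, and that their closure contains the range of some power of $C_\varphi$. So they are dense. Pick $g=P\circ\sigma\in V$, and put $g_n=P\circ G^{-n}\circ\sigma$. Then $C_\varphi^ng_n=g$. Since $P$ lies in a finite-dimensional space on which $C_G$ is invertible, $\|g_n\|\leq CR^n$ for some $R>0$.

There is $\vartheta<1$ such that $\sup_\B|\varphi^n-\tau|\leq C\vartheta^n$. Choose $N$ with $R\vartheta^N<1$, and let $u=(1+\langle z,\tau\rangle)/2$. For every polynomial $Q$, $(1-u^k)^NQ\to Q$ in $X$ as $k\to\infty$, by (X3). So $U$ contains a polynomial $f$ vanishing to order at least $N$ at $\tau$, and $\|C_\varphi^nf\|\leq C\vartheta^{Nn}$. Choose $c_n>0$ with $c_n\vartheta^{Nn}\to0$ and $R^n/c_n\to0$. Then $f+g_n/c_n\to f$ and $c_nC_\varphi^n(f+g_n/c_n)\to g$.
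\end{proof}

In view of Theorems~\ref{lfm} and~\ref{hyperbolic}, one might expect dense range to be sufficient for regular parabolic symbols as well. It is not.

\begin{proposition}
Let $d=2$ and
\[\varphi(\zeta)=\Big(\frac{1+\zeta_1}{3-\zeta_1},\ \frac{2\zeta_2}{(3-\zeta_1)^2}\Big).\]
Then $\varphi$ is a self-map of $\B$, holomorphic and injective near $\overline\B$, and $\varphi^n\to(1,0)$ uniformly. The operator $C_\varphi$ is bounded on $X$ and has dense range, but it is not cyclic.
\end{proposition}

\begin{proof}
On $\Hs$ the map reads $\varphi(z,w)=\big(z+1,\frac{z+1}{2(z+2)}w\big)$. So it is a self-map, and its iterates converge as stated. It is the map $\zeta\mapsto(\zeta_1,\zeta_2/(3-\zeta_1))$ followed by the linear fractional map $(z,w)\mapsto(z+1,w)$. The former induces a contraction of $X$, because the circular means of $|f|^p$ in $\zeta_2$ increase with the radius. Hence $C_\varphi$ is bounded. The components of $\varphi^{-1}(\eta)$ are polynomials in $\eta$ and $1/(1+\eta_1)$, and $|\varphi_1-1/2|\leq1/2$ on $\B$. So the coordinates are uniform limits of polynomials in $\varphi$, and the range is dense.

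Expand $f\in X$ on $\Hs$ as $f=\sum_kg_k(z)(z+1)^kw^k$. The operator $C_\varphi$ replaces $g_k(z)$ by $2^{-k}g_k(z+1)$. By (X2) and Cauchy's estimates on the circle $|w|=1/2$,
\[|g_k(z)|\leq C_k\|f\|\,|z+1|^{2s_0-k}\qquad(\re z\geq1).\]
So for $k\geq2s_0+2$ and $t>0$, the functional
\[L_{k,t}(f)=\frac1{2\pi i}\int_{1+i\R}g_k(z)e^{tz}\,dz\]
is bounded. Shifting the line of integration gives $C_\varphi^*L_{k,t}=2^{-k}e^{-t}L_{k,t}$. At the function $w^l(z+1)^{-l}=(\zeta_2/2)^l$, it takes the value $\delta_{kl}\,t^{2k-1}e^{-t}/(2k-1)!$. Thus $L_{k,1+\log2}$ and $L_{k+1,1}$ are linearly independent eigenvectors of $C_\varphi^*$ with the same eigenvalue. By Lemma~\ref{baire}, $C_\varphi$ is not cyclic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abate. Discrete holomorphic local dynamical systems. In Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010, 1--55.
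\bibitem{Ba1} F. Bayart. A class of linear fractional maps of the ball and their composition operators. Adv. Math. 209 (2007), 649--665.
\bibitem{Ba2} F. Bayart. Parabolic composition operators on the ball. Adv. Math. 223 (2010), 1666--1705.
\bibitem{BC} F. Bayart and S. Charpentier. Hyperbolic composition operators on the ball. Trans. Amer. Math. Soc. 365 (2013), 911--938.
\bibitem{BT} F. Bayart and S. Tapia-Garc\'ia. Cyclicity of composition operators on the Fock space. J. Operator Theory (2024).
\bibitem{BWY} F. Bayart, M. Wang and X. Yao. Commutants of composition operators on function spaces of several complex variables. Preprint, arXiv:2608.00448.
\bibitem{Be} F. Berteloot. M\'ethodes de changement d'\'echelles en analyse complexe. Ann. Fac. Sci. Toulouse Math. 15 (2006), 427--483.
\bibitem{BS} P. Bourdon and J. Shapiro. Cyclic phenomena for composition operators. Mem. Amer. Math. Soc. 125 (1997), no. 596.
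\bibitem{BCD} F. Bracci, M. Contreras and S. D\'iaz-Madrigal. Classification of semigroups of linear fractional maps in the unit ball. Adv. Math. 208 (2007), 318--350.
\bibitem{CM} C. Cowen and B. MacCluer. Composition operators on spaces of analytic functions. CRC Press, 1995.
\bibitem{CM2} C. Cowen and B. MacCluer. Linear fractional maps of the ball and their composition operators. Acta Sci. Math. (Szeged) 66 (2000), 351--376.
\bibitem{DW} P. Duren and R. Weir. The pseudohyperbolic metric and Bergman spaces in the ball. Trans. Amer. Math. Soc. 359 (2007), 63--76.
\bibitem{GM} E. Gallardo-Guti\'errez and A. Montes-Rodr\'iguez. The role of the spectrum in the cyclic behavior of composition operators. Mem. Amer. Math. Soc. 167 (2004), no. 791.
\bibitem{Is} I. Ishikawa. Dynamical rigidity for weighted composition operators on holomorphic function spaces. Preprint, arXiv:2604.03965.
\bibitem{JO} L. Jiang and C. Ouyang. Cyclic behavior of linear fractional composition operators in the unit ball of $\C^N$. J. Math. Anal. Appl. 341 (2008), 601--612.
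\bibitem{Ka} H. Kamowitz. The spectra of composition operators on $H^p$. J. Funct. Anal. 18 (1975), 132--150.
\bibitem{Ko} K. Kodaira. On the structure of compact complex analytic surfaces, II. Amer. J. Math. 88 (1966), 682--721.
\bibitem{Os} O. Ostapyuk. Backward iteration in the unit ball. Illinois J. Math. 55 (2011), 1569--1602.
\bibitem{PC} P. Poggi-Corradini. Canonical conjugations at fixed points other than the Denjoy--Wolff point. Ann. Acad. Sci. Fenn. Math. 25 (2000), 487--499.
\bibitem{Ru} W. Rudin. Function theory in the unit ball of $\C^n$. Springer, 1980.
\bibitem{Zhu} K. Zhu. Spaces of holomorphic functions in the unit ball. Springer, 2005.
\end{thebibliography}

\end{document}
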